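\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}

\title{Convex hulls of perturbed point sets:\\ sharp fluctuations and the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ points in $\R^d$ is moved by an independent vector, uniform in a ball of radius $\e$. For initial points uniform on the unit sphere, we find the order of the variance of the number of $k$-faces of the convex hull and the exact order of its Kolmogorov distance to the normal law. These bounds are uniform over all $\e>0$ and cover binomial and Poisson input. For $\e=n^\alpha$ we obtain variance asymptotics for binomial input, a question left open by Calka and Yukich. We also find a new transition at $\alpha=-3/(d-1)$, at which convex position is lost and near which the number of non-extreme points is asymptotically Poisson. Finally, we determine up to constants the largest mean number of vertices over all initial configurations in the unit ball, for every $d$ and $\e$. In the plane this smoothed complexity is of order $\min\{n,\,n^{1/3}+n^{1/4}\e^{-3/8}\}$.
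\end{abstract}

\section{Introduction and main results}

Smoothed analysis, due to Spielman and Teng \cite{ST}, measures the cost of an algorithm on an input which is chosen by an adversary and then blurred by noise. For convex hulls the natural cost is the number of faces. Devillers, Glisse, Goaoc and Thomasse \cite{DGGT0,DGGT} found its mean order when the initial points are evenly spread on a sphere. Their upper bounds for arbitrary initial points leave a polynomial gap.

Calka and Yukich \cite{CY} developed the limit theory of the spherical model with noise radius $n^\alpha$. They proved expectation asymptotics for binomial and Poisson input. For Poisson input they also proved variance asymptotics and a central limit theorem, with rate $(\log n)^{3d+1}$ divided by the standard deviation. They left the second-order theory for binomial input open, and they suggested that the sphere is close to the worst initial configuration for a wide range of $\alpha$. We settle both questions.

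\head{1.1. The polytope models.} Fix $d\ge2$ and $\e>0$. Let $\B$ and $\Sp$ be the unit ball and unit sphere of $\R^d$, let $\kappa_d$ be the volume of $\B$, and put $\omega_d:=d\kappa_d$. Let $X_i$ and $U_i$, $i\ge1$, be independent and uniform on $\Sp$ and $\B$, respectively. For $0\le k\le d-1$, $f_k$ denotes the number of $k$-faces of a polytope, or of the convex hull of a finite set.

\smallskip\noindent{\em Binomial model.} Put $K_{n,\e}:=\conv\{X_i+\e U_i:i\le n\}$.

\smallskip\noindent{\em Poisson model.} The polytope $\Pi_{n,\e}$ is defined in the same way, with $n$ replaced by an independent Poisson variable of mean $n$.

\smallskip\noindent{\em Worst-case model.} The smoothed number of vertices is
\[
\mathcal S(n,\e):=\sup_{p_1,\dots,p_n\in\B}\E f_0(\{p_i+\e U_i:i\le n\}).
\]
Our contributions are the following:
\begin{itemize}
\item the order of $\mathcal S(n,\e)$ for all $n$ and $\e$;
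\item explicit asymptotics and a Poisson limit for the number of non-extreme points under small noise;
\item the order of the variance of $f_k$ for all $\e$, and its asymptotics for binomial input;
\item matching upper and lower bounds on the rate of normal convergence.
\end{itemize}
The constants $c,C,n_0\in(0,\infty)$ may change from line to line. They depend only on $d$ and on auxiliary parameters such as the order of a moment, never on $n$ or $\e$. We write $a\asymp b$ for $cb\le a\le Cb$.

\head{1.2. Scaling factors.} Put
\[
N:=\begin{cases}
n, & \e\le n^{-\frac2{d-1}},\\
n^{\frac{d-1}{2d}}\e^{-\frac{d^2-1}{4d}}, & n^{-\frac2{d-1}}\le\e\le1,\\
n^{\frac{d-1}{2d}}\e^{\frac{(d-1)^2}{4d}}, & 1\le\e\le n^{\frac2{d+1}},\\
n^{\frac{d-1}{d+1}}, & \e\ge n^{\frac2{d+1}}.
\end{cases}
\]
This is the growth rate of $\E f_k(K_{n,\e})$ found in \cite{DGGT,CY}. Small noise requires a second scale. Put $\tau:=n\e^{(d-1)/2}$ and, for $\tau\le1$,
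\[
q:=\tau^2\quad(d\ge3),\qquad q:=\tau^2\log(e/\tau)\quad(d=2).
\]
The binomial model is called {\em degenerate} if $\tau\le1$ and either $k=0$ or $d\le3$. In that case $f_k(K_{n,\e})$ is a.s.\ a non-constant affine function of
\[
H:=n-f_0(K_{n,\e}),
\]
by Euler's relation. With $\zeta,\zeta'$ independent copies of the first coordinate of $U_1$, define
\[
\gamma_2:=\frac{\E(\zeta-\zeta')_+}{\pi^2},\qquad
\gamma_d:=\frac{\kappa_{d-1}^2}{\omega_d^2}\,\frac{(d-1)^{d-2}}{(d-2)^{d-1}}\,\E(\zeta-\zeta')_+^{d-1}\quad(d\ge3).
\]
For example, $\gamma_3=1/40$.

\head{1.3. Limit theory for the $k$-face functional.} We begin with expectations.

\begin{theo}[worst-case expectation]\label{T1}
For all $n\ge1$ and $\e>0$,
\[
\mathcal S(n,\e)\asymp N+n^{\frac{d-1}{d+1}}\asymp\min\Big\{n,\ n^{\frac{d-1}{d+1}}+n^{\frac{d-1}{2d}}\e^{-\frac{d^2-1}{4d}}\Big\}.
\]
\end{theo}

Thus, up to constants, the adversary should either spread the points over the sphere or put them all at one place. For $\e=n^\alpha$ the sphere attains the worst order exactly when $\alpha\le-2(d-1)/(d+1)^2$ or $\alpha\ge2/(d+1)$.

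\begin{theo}[non-extreme points]\label{T2}
If $n\to\infty$ and $\tau\to0$, then
\[
\E H\sim\Var H\sim\gamma_d\,nq.
\]
If moreover $nq\to b\in[0,\infty)$, then $H$ converges in distribution to a Poisson variable of mean $\gamma_db$.
\end{theo}

\begin{theo}[variance of the $k$-face functional]\label{T3}
(i) For all $n\ge n_0$, $\e>0$ and $0\le k\le d-1$,
\[
\Var f_k(\Pi_{n,\e})\asymp N,\qquad
\Var f_k(K_{n,\e})\asymp\begin{cases}nq&\text{in the degenerate case},\\ N&\text{otherwise}.\end{cases}
\]
(ii) Let $\e=n^\alpha$, $\alpha\in\R$, and let $\sigma^2_{k,\alpha}:=\lim_n\Var f_k(\Pi_{n,\e})/N$, which exists by \cite[Theorem 4]{CY}. Then
\[
\lim_{n\to\infty}\frac{\Var f_k(K_{n,\e})}{N}=\sigma^2_{k,\alpha}-a_{k,\alpha}^2 .
\]
Here $a_{k,\alpha}=0$ if $\alpha>\frac{-2}{d-1}$, and otherwise $a_{k,\alpha}=\lim_n\E[f_k(K_{n+1,\e})-f_k(K_{n,\e})]$. If $\alpha<\frac{-2}{d-1}$, then also $a_{k,\alpha}=\lim_n\E f_k(K_{n,\e})/n$. The limiting variance is zero if and only if $\alpha<\frac{-2}{d-1}$ and either $k=0$ or $d\le3$.
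\end{theo}

Let $\Phi$ be the standard normal distribution function.

\begin{theo}[exact rate of normal convergence]\label{T4}
Let $F$ be $f_k(K_{n,\e})$ or $f_k(\Pi_{n,\e})$. For all $n\ge n_0$, $\e>0$ and $0\le k\le d-1$,
\[
\sup_{z\in\R}\Big|\PP\Big(\frac{F-\E F}{\sqrt{\Var F}}\le z\Big)-\Phi(z)\Big|\asymp\min\Big\{1,\frac1{\sqrt{\Var F}}\Big\}.
\]
\end{theo}

In particular, $F$ is asymptotically normal if and only if its variance tends to infinity.

\head{1.4. Remarks.} Results in \cite{CY} are numbered as in its arXiv version.

\smallskip\noindent(i) {\em Comparison with the literature: fluctuations.} Theorem \ref{T4} removes the factor $(\log n)^{3d+1}$ from \cite[Theorem 5]{CY} and extends that theorem to binomial input and arbitrary $\e$. Logarithm-free rates were obtained by Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} for uniform points in a smooth convex body. Reitzner and Sonnleitner \cite{RS} obtained them, with variance of order $n$, for points on the boundary when $d\ge4$ and $k\ge1$. Those results do not treat the perturbed model. In the degenerate case the bounds of \cite{LSY} also lose too much, because the variance can be far smaller than the number of points which influence the hull.

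\smallskip\noindent(ii) {\em Comparison with the literature: smoothed complexity.} The lower bound in Theorem \ref{T1} comes from known examples \cite{BL,DGGT}; the upper bound is the new part. In the plane, \cite{DGGT0} gives $O(n^{2/3}(1+\e^{-2/3}))$, and further bounds appear in \cite{DGGT}. The true order at $\e=1$ is $n^{1/3}$. For $d\le3$, Theorem \ref{T1} determines the smoothed number of faces of every dimension.

\smallskip\noindent(iii) {\em The case $\alpha<-2/(d-1)$.} Remark (vii) of \cite{CY} predicts a zero limiting variance for binomial input. This is true precisely when $k=0$ or $d\le3$. Remark (iv) of \cite{CY} states that all points remain extreme in this regime. The proportion of extreme points does tend to one, but Theorem \ref{T2} shows that $\PP(H=0)\to1$ only for $\alpha<-3/(d-1)$. At $\alpha=-3/(d-1)$ this probability tends to $e^{-\gamma_d}$ if $d\ge3$. If $d=2$ and $\alpha=-3$, then $H$ is asymptotically normal with variance $\sim\frac12\gamma_2\log n$.

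\smallskip\noindent(iv) {\em Extensions.} We do not determine the worst-case mean of $f_k$ for $d\ge4$ and $k\ge1$. Nor do we treat intrinsic volumes or Gaussian noise.

\smallskip
Section \ref{S2} contains geometric estimates, Section \ref{S3} stabilization and moment bounds, and Section \ref{S4} the proofs of the theorems.

\section{Finite-size scaling and geometric estimates}\label{S2}

In the spherical models we divide by $1+\e$. The input then consists of i.i.d.\ points $Z_i\in\B$ with the law $\mu$ of $(X_1+\e U_1)/(1+\e)$. Write $\bar x:=x/|x|$. The direction $\bar Z_i$ is uniform and independent of $|Z_i|$. Almost surely the points are in general position, meaning that no $d+1$ of them lie on a hyperplane.

\head{2.1. Measures of caps.} Put $u:=N^{1/(d-1)}\ge n^{1/(2d)}$ and give $\B$ the metric
\[
\dd(x,y):=u|\hat x-\hat y|,\qquad \hat x:=(x,\sqrt{1-|x|^2})\in\R^{d+1}.
\]
For $\theta\in\Sp$ we have $\dd(x,\theta)^2=2u^2(1-\ip x\theta)$. Hence the closed $\dd$-balls $B(\theta,r)$ centered on $\Sp$ are the caps of $\B$, $B(\theta,2u)=\B$, and $\bar x$ is a point of $\Sp$ nearest to $x$. Put
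\[
\psi(h):=\min\{1,(1+\e)h\}^{\frac{d-1}2}\min\{1,(1+\e^{-1})h\}^{\frac{d+1}2}.
\]

\begin{lemm}\label{Lcap}
We have $n\psi(u^{-2})\asymp1$. Moreover:

(i) $n\mu(B(\theta,r))\le Cr^{2d}$ for $r\ge1$, and $n\mu(B(\theta,r))\ge cr^{d-1}$ for $1\le r\le2u$.

(ii) If $0<h\le\frac12\min\{1,\e\}$, the density of $\mu$ on $\{|x|=1-h\}$ is $\asymp\psi(h)h^{-(d+1)/2}$.
\end{lemm}

\begin{proof}
The first claim follows by substitution in each of the four regimes. The independent variables $\xi:=1-\ip{X_1}\theta$ and $\xi':=1-\ip{U_1}\theta$ satisfy $\PP(\xi\le s)\asymp\min\{1,s\}^{(d-1)/2}$ and $\PP(\xi'\le s)\asymp\min\{1,s\}^{(d+1)/2}$. The event $\{(\xi+\e\xi')/(1+\e)\le h\}$ holds if both summands are at most $h/2$, and it forces both to be at most $h$. So $\mu(B(\theta,r))\asymp\psi(r^2/u^2)$.

For $\lambda\ge1$ we have $\psi(\lambda h)\le\lambda^d\psi(h)$. If $\lambda h\le4$, we also have $\psi(\lambda h)\ge c\lambda^{(d-1)/2}\psi(h)$, since one of the two factors of $\psi$ is comparable to a pure power on $(0,4]$. This gives (i).

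By the law of cosines, the density in (ii) equals
\[
\kappa_d^{-1}(1+\e^{-1})^d\,\PP\Big(\xi\le\frac{\e h-(1+\e)h^2/2}{1-h}\Big).
\]
The fraction is $\asymp\e h$ in the stated range, and (ii) follows.
\end{proof}

We also use the affine scaling
\[
\mathcal A(x):=(v,t):=\big(ux_1,\dots,ux_{d-1};\ u^2(1-x_d)\big).
\]
It maps $\B$ into $\mathcal E:=\{t\ge|v|^2/2\}$, and $\{t\le t_0\}$ corresponds to a cap of $\dd$-radius $\sqrt{2t_0}$. On bounded sets of $(v,t)$,
\begin{equation}\label{height}
u^2(1-|x|)=t-|v|^2/2+O(u^{-2}).
\end{equation}

\head{2.2. Local changes of the hull.} For a finite set $\Y$ put $\nabla_xf(\Y):=f(\Y\cup\{x\})-f(\Y)$, $h_\Y(\theta):=\max_{y\in\Y}\ip y\theta$, and
\[
\Theta(x,\Y):=\{\theta\in\Sp:\ip x\theta\ge h_\Y(\theta)\}.
\]

\begin{lemm}\label{Lloc}
Let $|\Y|\ge d+1$ and let $\Y\cup\{x,y\}$ be in general position.

(i) A face created or destroyed by adding $x$ to $\Y$ lies in $\{\ip\cdot\theta\ge h_\Y(\theta)\}$ for some $\theta\in\Theta(x,\Y)$.

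(ii) If $\Theta(x,\Y)\cap\Theta(y,\Y)=\emptyset$, then $\nabla_xf_k(\Y\cup\{y\})=\nabla_xf_k(\Y)$.
\end{lemm}

\begin{proof}
Call $\theta$ a witness of a face if that face is the set of maximizers of $\ip\cdot\theta$. A new face contains $x$, so its witnesses lie in $\Theta(x,\Y)$. An old face is destroyed if and only if all its witnesses lie in $\Theta(x,\Y)$. This proves (i).

In (ii), $y$ does not affect the maximizers in the directions of $\Theta(x,\Y)$, so it does not affect the faces containing $x$. The same holds with $x$ and $y$ exchanged. The witnesses of an old face form a connected set, and $\Theta(x,\Y)$, $\Theta(y,\Y)$ are disjoint and closed. Hence an old face is destroyed by the pair if and only if it is destroyed by exactly one of the two points.
\end{proof}

\begin{lemm}\label{Lshield}
Let $S\subset\mathcal E$ consist of $d$ points with affinely independent $v$-coordinates. Let $x$ lie vertically and strictly below a relative interior point $x^+$ of $\conv S$. There is $t_1$, which can be kept fixed under small perturbations of $(x,S)$, with the following property. Suppose that $t_0\ge t_1$, that $S\subset\Y\subset\mathcal E$, that $\Y\cup\{x\}$ is finite and in general position, and that $\Y_0:=\Y\cap\{t\le t_0\}$ has at least $d+1$ points. Then $\nabla_xf_k(\Y)=\nabla_xf_k(\Y_0)$.
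\end{lemm}

\begin{proof}
Consider a closed half-space which contains $x$ and whose interior avoids $S$. If it contained $x^+$, its boundary would be the affine hull of $S$. It is therefore of the form $\{t\le\ell(v)\}$ with $\ell$ affine. The values of $\ell$ at the projections of $S$ are bounded above. Its value at the projection of $x$, a strict convex combination of them, is bounded below. So the coefficients of $\ell$ are bounded, and the half-space meets $\mathcal E$ inside a fixed set $\{t\le t_1\}$, which we may take to contain $S$. Consequently $\Theta(x,\Y')\cap\Theta(y,\Y')=\emptyset$ whenever $\Y'\supset S$ and $y\in\mathcal E\cap\{t>t_1\}$. Add the points of $\Y\setminus\Y_0$ one at a time and use Lemma \ref{Lloc}(ii).
\end{proof}

\head{2.3. Hiding a point.} For a set $S$ of $d$ points put
\[
g(x,S):=\1(x\in\conv(S\cup\{0\})),\qquad \ell(S):=1+u\max_{y,y'\in S}|\bar y-\bar y'|.
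\]

\begin{lemm}\label{Lhide}
Let $n\ge n_0$, $\tau\le1$ and $S=\{Z_1,\dots,Z_d\}$. Then
\[
n\,\E[g(Z_0,S)\mid S]\le C\tau,\qquad n^d\,\E[g(Z_0,S)\ell(S)^{-d^2}]\le Cq.
\]
\end{lemm}

\begin{proof}
Put $\ell_{ij}:=|\bar Z_i-\bar Z_j|$. The directions in the cone spanned by $S$ are $\bar y$, where $y=\sum_i\lambda_i\bar Z_i$ and $\lambda$ ranges over the standard simplex. In these coordinates the law of $\bar Z_0$ is
\begin{equation}\label{jac}
\omega_d^{-1}|\det(\bar Z_1,\dots,\bar Z_d)|\,|y|^{-d}\,d\lambda_2\cdots d\lambda_d .
\end{equation}
For $\bar Z_0=\bar y$ we have
\begin{equation}\label{crit}
g(Z_0,S)=1\iff|y|\ge|Z_0|\sum_i\frac{\lambda_i}{|Z_i|},\qquad\text{and}\qquad 1-|y|^2=\sum_{i<j}\lambda_i\lambda_j\ell_{ij}^2 .
\end{equation}
All norms $|Z_i|$ lie in $[1-2\e,1]$, so $g=1$ forces $1-|y|^2\le4\e$. If $\lambda_i$ is the largest coordinate, then $\lambda_j\le\min\{1,4d\e/\ell_{ij}^2\}$ for $j\ne i$. The determinant is at most $\prod_{j\ne i}\ell_{ij}$. Hence
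\begin{equation}\label{prod}
\E[g(Z_0,S)\mid S]\le C\sum_i\prod_{j\ne i}\min\{\ell_{ij},\e/\ell_{ij}\}\le C\e^{(d-1)/2},
\end{equation}
which is the first bound. Next, $\ell(S)^{-d^2}\le\prod_{j\ne i}(1+u\ell_{ij})^{-d}$ and $u^{d-1}=n$. Given $\bar Z_i$, each of the other $d-1$ directions contributes a factor at most
\[
Cn\int_0^\pi\min\{s,\e/s\}(1+us)^{-d}s^{d-2}\,ds\le
\begin{cases}C\e u,&d\ge3,\\ C\e u\log(e/\tau),&d=2.\end{cases}
\]
Since $n(\e u)^{d-1}=\tau^2$, the second bound follows.
\end{proof}

\head{2.4. Depth and packing.} The next lemma is a version, for non-identical laws, of a bound of Hayakawa, Lyons and Oberhauser \cite{HLO}. We combine their nearest-point decomposition with thinning as in Clarkson and Shor \cite{CS}.

\begin{lemm}\label{Ldepth}
Let $Y_1,\dots,Y_l$ be independent and absolutely continuous. If $\sum_j\PP(Y_j\in G)\ge s$ for every closed half-space $G\ni x$, then $\PP(x\notin\conv\{Y_j\})\le2^de^{-(s-d)/2}$.
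\end{lemm}

\begin{proof}
Take $x=0$ and $l\ge1$. For $1\le|J|\le d$ let $z_J$ be the point nearest to $0$ in the affine hull of $Y_J:=\{Y_j:j\in J\}$. Let $A_J$ be the event that $z_J$ is in the relative interior of $\conv Y_J$, and put $\pi_j:=\PP(\ip{Y_j}{z_J}\le|z_J|^2\mid Y_J)$ for $j\notin J$. Classifying by the face of the hull which is nearest to $0$ gives
\[
\PP(0\notin\conv\{Y_j\})=\sum_J\E\Big[\1_{A_J}\prod_{j\notin J}(1-\pi_j)\Big].
\]
If each point is retained with probability $1/2$, the same classification gives
\[
1\ge\sum_J2^{-|J|}\,\E\Big[\1_{A_J}\prod_{j\notin J}(1-\pi_j/2)\Big].
\]
Now use $1-\pi_j\le(1-\pi_j/2)e^{-\pi_j/2}$ and $\sum_{j\notin J}\pi_j\ge s-d$.
\end{proof}

The following estimate is the heart of Theorem \ref{T1}. It applies the packing argument of Dudley \cite{Du} on random flats of every dimension.

\begin{lemm}\label{Lpack}
Let $0<t\le1\le R$, and let $(p_i)_{i\in I}$ be a finite family in $R\B$. For each $i$ let $A_i$ be a $\sqrt t$-separated subset of $\{\theta\in\Sp:\ip{p_i-p_{i'}}\theta\ge t\text{ for all }i'\ne i\}$. Then
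\[
\sum_{i\in I}|A_i|\le C\sum_{j=0}^{d-1}t^{-(d-1-j)/2}\min\{|I|,(R/t)^{j/2}\}.
\]
\end{lemm}

\begin{proof}
Radial projection from $\Sp$ to the boundary of $[-1,1]^d$ decreases neither norms nor distances. So it suffices to fix a facet $Q$ of this cube and count $\sqrt t$-separated points in the convex sets
\[
Q_i:=\{y\in Q:\ip{p_i-p_{i'}}y\ge t\text{ for all }i'\ne i\}.
\]
By comparing volumes and using Steiner's formula, $Q_i$ has at most $C\sum_jt^{-(d-1-j)/2}V_{d-1-j}(Q_i)$ such points, where $V_l$ is the $l$th intrinsic volume. By Crofton's formula, $V_{d-1-j}(Q_i)$ is a constant times the invariant measure of the $j$-flats $E$ in the affine hull of $Q$ which meet $Q_i$. (See \cite{SW} for both formulas.) The flats meeting $Q$ have finite measure. It remains to show that a fixed $E$ meets at most $C(R/t)^{j/2}$ of the sets $Q_i$.

Choose $y_i\in E\cap Q_i$ whenever this set is nonempty, and let $P$ be the orthogonal projection onto the direction space of $E$. For $i\ne i'$,
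\[
|P(p_i+Ry_i)-P(p_{i'}+Ry_{i'})|^2\ge4R\ip{p_i-p_{i'}}{y_i-y_{i'}}\ge8Rt.
\]
The points $P(p_i+Ry_i)$ lie in a $j$-dimensional ball of radius $CR$, so there are at most $C(R/t)^{j/2}$ of them.
\end{proof}

\section{Stabilization and moment bounds}\label{S3}

\head{3.1. A common dependency graph.} Let $m\ge n\ge n_0$. Consider $4m$ independent {\em slots}, each holding a point of law $\mu$ with probability $n/m$ and void otherwise. Let $\Omega$ be the set of their points. The choice $m=n$ will give binomial input, and $m\to\infty$ will give Poisson input.

Fix between $d+1$ and $2d+6$ disjoint {\em blocks} of slots, each of size at least $m/(4d+12)$. A set $\Y\subset\Omega$ is {\em admissible} if it contains all the points of some $d+1$ blocks. For $\theta\in\Sp$, let $\rho(\theta)$ be the largest $\dd$-distance from $\theta$ to the point set of a block, where the distance to an empty set is $2u$. The function $\rho$ is $1$-Lipschitz.

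Write $x\sim y$ if $x,y\in B(\theta,\rho(\theta))$ for some $\theta$, and call $x$ {\em active} if $x\sim x$. Call $x\in\Omega$ {\em hidden} if it is not a vertex of $\conv\Omega$. Let $G_l(x)$ be the set of points of $\Omega$ within graph distance $l$ of $x$, including $x$, and put $\delta_l(x):=|G_l(x)|$.

Let $f$ be either $f_k$ or, when $m=n$, the functional $H(\Y):=|\Y|-f_0(\Y)$. Let $w(x)$ be the maximum of $|\nabla_xf(\Y)|$ over admissible $\Y$.

\begin{lemm}\label{Lgraph}
If $\Y$ is admissible and $x\not\sim y$ are distinct points of $\Omega\setminus\Y$, then $\nabla_xf(\Y\cup\{y\})=\nabla_xf(\Y)$. Moreover,
\[
w(x)\le\delta_1(x)^d\,\1(x\text{ active})\ \text{ if }f=f_k,\qquad
w(x)\le|\{y\in G_1(x):y\text{ hidden}\}|\ \text{ if }f=H.
\]
\end{lemm}

\begin{proof}
If an admissible set has at most $d$ points, then some block is empty, all points are adjacent, and the claims are trivial. Otherwise apply Lemma \ref{Lloc}, noting that $\B\cap\{\ip\cdot\theta\ge h_\Y(\theta)\}\subset B(\theta,\rho(\theta))$. For $f=H$, the increment counts $x$, if it is not extreme, and the vertices which $x$ destroys. All of these are hidden.
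\end{proof}

\head{3.2. Moment bounds.} Part (ii) below is linear in $q$. This is what gives the optimal rate in the degenerate case.

\begin{lemm}\label{Lmom}
Let $p\ge1$.

(i) For the content $x$ of any given slot, $\E[\1(x\text{ active})\delta_3(x)^p]\le CN/m$, a void slot being inactive.

(ii) If $m=n$ and $\tau\le1$, then $\E\sum_{x\text{ hidden}}\delta_3(x)^p\le Cnq$.
\end{lemm}

\begin{proof}
For $z\in\Sp$ put
\[
L(z):=1+\sup_{\theta\in\Sp}\big(3\rho(\theta)-\dd(z,\theta)\big)\ge1,\qquad M(z):=L(z)+|\Omega\cap B(z,15L(z))|.
\]
Condition on the contents of at most $d+1$ slots. By Lemma \ref{Lcap}(i), $\PP(\rho(\theta)>s)\le Ce^{-cs}$ for all $s$. If $L(z)>r+1$, then some point $\theta$ of a fixed maximal $1$-separated subset of $\Sp$ has $3\rho(\theta)>r+\dd(z,\theta)-4$. This net has at most $C(1+s)^{d-1}$ points within distance $s$ of $z$, so $\PP(L(z)>r)\le Ce^{-cr}$. Also, for $s\ge1$, the $p$th moment of $|\Omega\cap B(z,s)|$ is at most $Cs^{2dp}$. Summing over the integer part of $L(z)$ and using the Cauchy--Schwarz inequality, we get
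\begin{equation}\label{M}
\E[M(z)^p\mid\text{at most $d+1$ given slots}]\le C\quad\text{for every }p,
\end{equation}
uniformly in $z$ and in the contents of these slots.

If $y,y'\in B(\theta,\rho(\theta))$, the definition of $L$ and the triangle inequality give
\begin{equation}\label{step}
2\rho(\theta)\le L(z)+\dd(z,y),\qquad \dd(z,y')\le L(z)+2\dd(z,y).
\end{equation}
Let $x\in B(\theta,\rho(\theta))$ be active. Since $\dd(\bar x,x)\le\rho(\theta)$, the first inequality yields $\dd(\bar x,x)\le L(\bar x)$. Three applications of the second yield $G_3(x)\subset B(\bar x,15L(\bar x))$. So $\delta_3(x)\le M(\bar x)$, and this holds trivially for inactive $x$ as well.

(i) By the above and \eqref{M}, the expectation is at most
\[
C\frac nm\int(1+\dd(x,\bar x))^{-2d-1}\mu(dx).
\]
The set $\{\dd(x,\bar x)\le s\}$ is covered by $CN$ caps of radius $s+1$. Lemma \ref{Lcap}(i) now gives the claim.

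(ii) Let $x$ be hidden. The segment from $x$ to $\bar x$ leaves $\conv\Omega$ through a facet with vertex set $S$ and outer normal $\theta$. Then $g(x,S)=1$ and $S\cup\{\bar x\}\subset B(\theta,\rho(\theta))$. By \eqref{step} with $y=z=\bar x$, each $y'\in S$ satisfies $\dd(\bar x,y')\le L(\bar x)$, and so $\dd(\bar x,\bar y')\le2L(\bar x)$. Hence $\ell(S)\le5M(\bar x)$. The sum in (ii) is thus at most
\[
C\sum_{(x,S)}g(x,S)\,\ell(S)^{-d^2}M(\bar x)^{p+d^2},
\]
where $(x,S)$ runs over all choices of $d+1$ distinct slots. Condition on $(x,S)$ and apply \eqref{M} and Lemma \ref{Lhide}.
\end{proof}

\begin{prop}\label{Pup}
Let $F$ be as in Theorem \ref{T4}. Put $\mathcal V:=nq$ in the degenerate binomial case and $\mathcal V:=N$ otherwise. Then $\sigma^2:=\Var F\le C\mathcal V$. If $\sigma>0$, the Kolmogorov distance in Theorem \ref{T4} is at most $C\sqrt{\mathcal V}/\sigma^2$.
\end{prop}

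\begin{proof}
We use Chatterjee's method \cite{Ch} in the Kolmogorov form developed in \cite{LP,SZ}, and include the short argument.

Arrange the slots in four vectors $\mathbf Z,\mathbf Z',\tilde{\mathbf Z},\tilde{\mathbf Z}'$ of length $m$. Split $[m]:=\{1,\dots,m\}$ into $d+3$ nearly equal intervals, and take as blocks the restrictions of $\mathbf Z$ and $\mathbf Z'$ to these intervals. Take $f=H$ in the degenerate case and $f=f_k$ otherwise. By Lemmas \ref{Lgraph} and \ref{Lmom},
\begin{equation}\label{key}
\E\sum_{x\in\Omega}\delta_2(x)^4w(x)^4\le C\mathcal V .
\end{equation}
Indeed, for $f=H$ the sum is at most $\sum_{y\text{ hidden}}\delta_3(y)^9$.

It suffices to treat $F=f(\mathbf Z)$ with constants independent of $m$. For the Poisson model, let $m\to\infty$: the law of $f_k(\mathbf Z)$ converges in total variation to that of $f_k(\Pi_{n,\e})$, together with all moments. Let $\mathbf Z^J$ be $\mathbf Z$ with the coordinates in $J$ taken from $\mathbf Z'$. Put
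\[
\Delta_j:=f(\mathbf Z)-f(\mathbf Z^{\{j\}}),\qquad \Delta_j':=f(\mathbf Z^{[j-1]})-f(\mathbf Z^{[j]}),
\]
\[
T:=\tfrac12\sum_j\Delta_j\Delta_j',\qquad T^*:=\tfrac12\sum_j\Delta_j|\Delta_j'|.
\]
Exchanging $Z_j$ and $Z_j'$ changes the signs of $\Delta_j$ and $\Delta_j'$. Hence $\E T^*=0$ and, by telescoping,
\begin{equation}\label{cov}
\Cov(\varphi(\mathbf Z),F)=\tfrac12\sum_j\E\big[(\varphi(\mathbf Z)-\varphi(\mathbf Z^{\{j\}}))\Delta_j'\big]
\end{equation}
for square integrable $\varphi$. In particular $\E T=\sigma^2$.

Let $\phi$ be the bounded solution of $\phi'(a)=a\phi(a)+\1(a\le z)-\Phi(z)$. By \cite[Lemma 2.3]{CGS}, $|\phi'|\le1$, and $a\phi(a)$ is increasing and bounded by $1$ in absolute value. So $\chi(a):=a\phi(a)+\1(a>z)$ is increasing, $|\chi|\le2$, and
\[
|\phi(a)-\phi(b)-\phi'(a)(a-b)|\le(a-b)(\chi(a)-\chi(b)).
\]
Put $W:=(F-\E F)/\sigma$. Apply \eqref{cov} to $\phi(W)$, then this inequality, and then the exchange symmetry once more. This gives
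\[
\big|\E[W\phi(W)]-\sigma^{-2}\E[\phi'(W)T]\big|\le2\sigma^{-2}\,\E[\chi(W)T^*].
\]
Therefore
\begin{equation}\label{stein}
|\PP(W\le z)-\Phi(z)|\le\sigma^{-2}\big(\sqrt{\Var T}+4\sqrt{\Var T^*}\big).
\end{equation}

Let $\Omega_j$ be the set of points in the four slots of index $j$, let $j(x)$ be the index of $x$, and put $w_j:=\sum_{x\in\Omega_j}w(x)$. Each configuration above remains admissible when the indices $i$ and $j$ are deleted, since at least $d+1$ intervals avoid both. Thus $|\Delta_j|,|\Delta_j'|\le w_j$. The Efron--Stein inequality and \eqref{key} give $\sigma^2\le C\mathcal V$, as $w$ is integer-valued.

Let $T_i$ be $T$ with $(Z_i,Z_i')$ replaced by $(\tilde Z_i,\tilde Z_i')$. Each of $\Delta_j,\Delta_j'$ is a difference of two terms $\nabla_xf(\Y)$ with $x\in\Omega_j$, a void slot contributing zero. For $j\ne i$, Lemma \ref{Lgraph} shows that the replacement changes such a term only if $x$ is adjacent to a point of $\Omega_i$. Including the term $j=i$, we obtain
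\[
|T-T_i|\le C\sum_{y\in\Omega_i}\sum_{x\in G_1(y)}w(x)w_{j(x)}.
\]
By the Cauchy--Schwarz inequality and $2ab\le a^2+b^2$,
\[
\sum_i(T-T_i)^2\le C\sum_{x\in\Omega}\delta_2(x)^2w(x)^2w_{j(x)}^2\le C\sum_{x\in\Omega}\delta_2(x)^4w(x)^4.
\]
So $\Var T\le C\mathcal V$ by the Efron--Stein inequality. The same proof applies to $T^*$, and \eqref{stein} concludes.
\end{proof}

\section{Proofs of main results}\label{S4}

\head{4.1. Proof of Theorem \ref{T1}.} The second equivalence follows from the definition of $N$. Taking all $p_i=0$ gives a mean of order $n^{(d-1)/(d+1)}$, see \cite{BL}. Taking $p_i=X_i$ gives at least $cN$. Indeed, there are $cN$ disjoint caps $B(\theta,1)$, each is occupied with probability at least $c$, and an occupied cap contains a vertex.

For the upper bound, rescale so that the points are $Y_i=p_i+U_i$ with $|p_i|\le R:=\max\{1,1/\e\}$. Let $\Lambda$ be the sum of their laws, and let $\mathsf D(x)$ be the infimum of $\Lambda(G)$ over closed half-spaces $G\ni x$. Apply Lemma \ref{Ldepth} to the points other than $Y_i$, conditionally on $Y_i$, and sum over $i$. This yields
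\begin{equation}\label{wet}
\E f_0\le C\int e^{-\mathsf D/2}\,d\Lambda\le C\sum_{s=1}^\infty e^{-s/2}\Lambda(\mathsf D<s).
\end{equation}

Fix $s$. Suppose that $|y|<1$ and $\mathsf D(p_i+y)<s$. Then there is $\theta\in\Sp$ with $\Lambda(\{\ip\cdot\theta\ge\ip{p_i+y}\theta\})<s$. Choose $t\in\{2^{-1},2^{-2},\dots\}$ with $2t<1-\ip y\theta\le4t$. Every index $j$ with $\ip{p_j-p_i}\theta>-t$ contributes at least $\PP(\ip{U_j}\theta\ge1-t)\ge ct^{(d+1)/2}$ to the measure of this half-space. So, with $M_t:=Cst^{-(d+1)/2}\ge2$, the direction $\theta$ belongs to
\[
W_{i,t}:=\big\{\theta\in\Sp:\ |\{j:\ip{p_j-p_i}\theta>-t\}|\le M_t\big\}.
\]
Let $A_{i,t}$ be a maximal $\sqrt t$-separated subset of $W_{i,t}$. By the triangle inequality for $\dd$, we have $1-\ip y{\theta'}\le8t$ for some $\theta'\in A_{i,t}$. A cap of height $8t$ has volume at most $Ct^{(d+1)/2}$, so
\[
\Lambda(\mathsf D<s)\le C\sum_tt^{(d+1)/2}\sum_{i=1}^n|A_{i,t}|.
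\]

For fixed $t$, let $I$ contain each index independently with probability $1/M_t$. Say that $\theta\in A_{i,t}$ survives if $i\in I$ and $\ip{p_i-p_j}\theta\ge t$ for all $j\in I\setminus\{i\}$. This has probability at least $M_t^{-1}(1-1/M_t)^{M_t}\ge1/(4M_t)$. Lemma \ref{Lpack} bounds the number of survivors, and $\E|I|\le nt^{(d+1)/2}$. Hence
\[
\Lambda(\mathsf D<s)\le Cs\sum_{j=0}^{d-1}\sum_t\min\big\{nt^{(j+2)/2},\ R^{j/2}t^{-(d-1)/2}\big\}.
\]
One term in the minimum increases geometrically along dyadic $t$ and the other decreases geometrically. So the inner sum is at most a constant times their value at the crossing point $t=(R^j/n^2)^{1/(d+1+j)}$. This value is
\[
N_j:=R^{\frac{j-d+1}2}\,(n^2R^{d+1})^{\frac{d-1}{2(d+1+j)}}.
\]
Since $\log N_j$ is convex in $j$, the largest of these is
\[
N_0=n^{\frac{d-1}{d+1}}\qquad\text{or}\qquad N_{d-1}=n^{\frac{d-1}{2d}}R^{\frac{d^2-1}{4d}}.
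\]
For $\e\ge1$ we have $N_{d-1}\le N_0$. Now \eqref{wet} and $f_0\le n$ finish the proof. \qed

\head{4.2. Proof of Theorem \ref{T2}.} Let $\Z_n:=\{Z_1,\dots,Z_n\}$, and let $H^*\ge H$ count the points of $\Z_n$ which are not vertices of $\conv(\Z_n\cup\{0\})$. If $H\ne H^*$, then $g(x,S)=1$ for some $d+1$ sample points, and $0$ is outside the hull of the remaining ones. By Lemmas \ref{Lhide} and \ref{Ldepth} and the bound $\ell(S)\le1+2u$, this has probability at most $Cqe^{-cn}$. Since $H^*\le n$, we may replace $H$ by $H^*$.

Let $\Gamma_S=B(\theta_S,r_S)$ be the cap cut off by the affine hull of $S$ on the side away from $0$. Considering the facet through which the ray from $0$ through $x$ exits, we find that a.s.
\[
H^*=\sum_{(x,S)}g(x,S)\,\1(\text{the interior of $\Gamma_S$ contains no sample point}).
\]
The cap $\Gamma_S$ contains $\bar y$ for $y\in S$, and it contains $\bar x$ if $g(x,S)=1$. Therefore $\ell(S)\le1+2r_S$. Also $\dd(x,\bar x)\le2$, so the enlarged cap $\Gamma_S^+:=B(\theta_S,r_S+2)$ contains both $x$ and $S$. By Lemma \ref{Lcap}, $e^{-n\mu(\Gamma_S)/2}\le Ce^{-cr_S}$. Lemma \ref{Lhide} then gives, with $S=\{Z_1,\dots,Z_d\}$,
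\[
I:=\frac{n^{d+1}}{d!}\,\E\big[g(Z_0,S)e^{-n\mu(\Gamma_S)}\big]\le Cnq .
\]

\smallskip\noindent{\em Factorial moments.} We claim that for fixed $l\ge1$,
\begin{equation}\label{fact}
\E[H^*(H^*-1)\cdots(H^*-l+1)]=I^l+O\Big(q(nq)^{l-1}+\tau\sum_{i=1}^{l-1}(nq)^i\Big).
\end{equation}
The left side counts families $(x_a,S_a)_{a\le l}$ with empty caps. The $x_a$ are distinct and, not being vertices, belong to no $S_{a'}$.

Suppose first that the enlarged caps are disjoint. Then the family has $\nu:=l(d+1)$ distinct points. Given these, all caps are empty with probability $(1-s)^{n-\nu}$, where $s:=\sum_a\mu(\Gamma_{S_a})$. For $0\le s\le1$,
\[
\Big|\frac{n!}{(n-\nu)!\,n^\nu}(1-s)^{n-\nu}-e^{-ns}\Big|\le\frac Cn\,e^{-ns/2}.
\]
So these families contribute the corresponding part of the product integral $I^l$, up to $O((nq)^l/n)$.

The remaining families, on the left of \eqref{fact} and in $I^l$, carry a weight at most $C\prod_ae^{-cr_{S_a}}$. Split such a family into the components of the intersection graph of its enlarged caps. Different components share no point, so our bound factorizes over them.

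In a component with pairs $1,\dots,j$, all points are within distance $2\sum_a(r_{S_a}+2)$ of $\bar x_1$. Its weight is thus at most $C\ell(S_1)^{-d^2}\prod_ye^{-c\,\dd(\bar x_1,y)}$, where $y$ runs over $\bigcup_aS_a\setminus S_1$. We integrate each point against $n\mu$. Each of $x_2,\dots,x_j$ gives $C\tau$ by Lemma \ref{Lhide}. Then each $y$ gives $C$ by Lemma \ref{Lcap}. Finally $(x_1,S_1)$ gives $Cnq$ by Lemma \ref{Lhide}. The component therefore contributes at most $Cnq\,\tau^{j-1}$. There are at most $l-1$ components, and one has $j\ge2$. This proves \eqref{fact}.

As $q\le\tau\to0$, it follows that $\E H^*$ and $\Var H^*$ both equal $I+o(nq)$. By the method of moments, the whole theorem now reduces to showing $I\sim\gamma_dnq$.

\smallskip\noindent{\em The constant for $d\ge3$.} Put $D:=d-1$. We may write $(1+\e)|Z_i|=1+\e\zeta_i+O(\e^2)$, where the $\zeta_i$ are i.i.d.\ copies of $\zeta$, independent of the directions. Use \eqref{jac}, and restrict to the part where $\lambda_1$ is largest at the cost of a factor $d$. Fix $\bar Z_1$. For $j\ge2$, let $v_j/u_0\in\R^D$ be the geodesic normal coordinates of $\bar Z_j$ at $\bar Z_1$, where $u_0^D:=n/\omega_d$. Then $n$ times the density of $v_j$ is at most $1$ and tends to $1$.

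Substitute $\lambda_j=2\e s_j/\ell_{1j}^2$, so that $0\le s_j\le2d$ on $\{g=1\}$. For almost every fixed $v=(v_2,\dots,v_d)$ we have $\lambda_j\to0$, and the condition \eqref{crit} becomes $\sum_js_j\le\zeta_1-\zeta_0$ in the limit. This set of $s$ has volume $(\zeta_1-\zeta_0)_+^D/D!$. Moreover
\[
|\det(\bar Z_1,\dots,\bar Z_d)|\sim u_0^{-D}|\det v|,\qquad \ell_{1j}\sim|v_j|/u_0,\qquad n\mu(\Gamma_S)\to\kappa_Dr(v)^D,
\]
where $r(v)$ is the circumradius of $0,v_2,\dots,v_d$. The last limit holds by \eqref{height}, since $u^2\e\to0$. By \eqref{prod}, the normalized integrand is dominated by the integrable function $C\prod_j|v_j|^{-1}e^{-c|v_j|}$. Thus
\[
I\sim\frac{n^3(2\e)^D\,\E(\zeta-\zeta')_+^D}{\omega_d^2\,(D!)^2}\,J,\qquad
J:=\int_{(\R^D)^D}\frac{|\det v|}{\prod_j|v_j|^2}\,e^{-\kappa_Dr(v)^D}dv .
\]

Up to a constant, $J$ is the mean volume of a Poisson polytope of the type studied in \cite{KMTT}. We evaluate it directly. The inversion $v_j\mapsto v_j/|v_j|^2$ has Jacobian $|v_j|^{-2D}$ and maps the circumsphere to a hyperplane at distance $s=1/(2r(v))$ from $0$. Put $\beta:=2^{-D}\kappa_D$. The affine Blaschke--Petkantschin formula \cite{SW} gives
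\[
J=D\kappa_D\int_0^\infty s\,e^{-\beta s^{-D}}\int_{(\R^{D-1})^D}\det\big((1,z_j)_j\big)^2\prod_j(s^2+|z_j|^2)^{-D}\,dz\,ds .
\]
Expanding the determinant, the inner integral equals $D!\,m_0m_2^{D-1}$. Here
\[
m_0=D\beta s^{-D-1},\qquad m_2=\frac{D\beta s^{1-D}}{D-1}
\]
are the mass of $(s^2+|z|^2)^{-D}dz$ and the second moment of one coordinate. Since
\[
\int_0^\infty s^{-D(D-1)-1}e^{-\beta s^{-D}}ds=\frac{(D-2)!\,\beta^{1-D}}D,
\]
we get $J=2^{-D}\kappa_D^2(D!)^2D^{D-1}(D-1)^{-D}$. As $nq=n^3\e^D$, this gives $I\sim\gamma_dnq$.

\smallskip\noindent{\em The constant for $d=2$.} Put $\ell:=\ell_{12}$ and fix a large $A$. By \eqref{prod}, the ranges $\ell\le A\sqrt\e$ and $\ell\ge1/(An)$ contribute $O(n^3\e\log A)$ to $I$. Between them, the same substitution has $\lambda_2=O(A^{-2})$, and we obtain uniformly
\[
\E[g\mid\ell]=\frac{2\e}{\pi\ell}\big(\E(\zeta-\zeta')_++O(A^{-2})+o(1)\big).
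\]
In this range $\Gamma_S$ has angular radius $O(\ell+\e/\ell+\sqrt\e)=O(\ell)$, so $n\mu(\Gamma_S)=O(1/A)$. The density of $\ell$ at $0$ is $1/\pi$, and the integral of $d\ell/\ell$ over the range is $\log(1/(A^2\tau))$. Letting first $\tau\to0$ and then $A\to\infty$ gives $I\sim\gamma_2n^3\e\log(1/\tau)\sim\gamma_2nq$. \qed

\head{4.3. Proof of Theorem \ref{T3}.} We use the following lower bounds, proved in Subsection 4.5.

\begin{prop}\label{Plow}
For $n\ge n_0$ we have $\Var f_k(\Pi_{n,\e})\ge cN$. If $d\ge4$ and $k\ge1$, then also $\Var f_k(K_{n,\e})\ge cN$. For each $\tau_0\in(0,1]$, the latter bound holds for all $d$ and $k$ when $\tau\ge\tau_0$, with $c$ and $n_0$ depending on $\tau_0$.
\end{prop}

\noindent(i) The upper bounds are in Proposition \ref{Pup}. By Theorem \ref{T2}, there is $\tau_0>0$ such that $\Var H\ge cnq$ for $\tau\le\tau_0$ and $n\ge n_0$. Proposition \ref{Plow} covers all other cases.

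\smallskip\noindent(ii) We de-Poissonize, in the spirit of \cite{PY}. For fixed $\e$ put $e(l):=\E f_k(\Z_l)$, $V(l):=\Var f_k(\Z_l)$ and $a_n:=e(n+1)-e(n)$. Use Section \ref{S3} with $m=n$, slots $Z_1,\dots,Z_{4n}$, and $d+2$ blocks among the first $n/2$ slots. Let $n/2\le l\le l'\le2n$. Lemmas \ref{Lgraph} and \ref{Lmom}(i) give $|e(l+1)-e(l)|\le CN/n$.

The second difference $e(l+2)-2e(l+1)+e(l)$ is the mean of
\[
\nabla_{Z_{l+1}}f_k(\Z_l\cup\{Z_j\})-\nabla_{Z_{l+1}}f_k(\Z_l)
\]
for any $j>3n$. This variable vanishes unless $Z_j\sim Z_{l+1}$. Averaging over $j$ bounds the second difference by $2n^{-1}\E[w(Z_{l+1})\delta_1(Z_{l+1})]\le CN/n^2$.

Deleting a point $Z_j$, $j\le l$, changes $f_k(\Z_{l'})-f_k(\Z_l)$ by at most $2w(Z_j)$, and only if $Z_j\sim Z_i$ for some $l<i\le l'$. The Efron--Stein inequality therefore gives
\[
\Var\big(f_k(\Z_{l'})-f_k(\Z_l)\big)\le C\sum_{l<i\le l'}\E\big[\1(Z_i\text{ active})\delta_2(Z_i)^{2d+1}\big]\le C(l'-l)N/n .
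\]
Since $V(n)\le CN$, it follows that $|V(l)-V(n)|\le CN\sqrt{|l-n|/n}$.

Let $P$ be Poisson with mean $n$. The event $P\notin[n/2,2n]$ has exponentially small probability and $f_k(\Z_P)\le P^d$. So $\E V(P)=V(n)+O(Nn^{-1/4})$, and $e(P)-e(n)-a_n(P-n)$ has $L^2$ norm $O(N/n)$. The conditional variance formula yields, uniformly in $\e$,
\begin{equation}\label{depo}
\Var f_k(\Pi_{n,\e})=\Var f_k(K_{n,\e})+na_n^2+O(Nn^{-1/4}).
\end{equation}
If $\alpha>-2/(d-1)$, then $na_n^2/N\le CN/n\to0$.

Now consider any sequence with $\tau\le1$ and $\tau\to\tau_\infty$, so that $N=n$. We show that $a_n$ has a limit depending only on $\tau_\infty$. By rotation invariance, place the added point on the positive $x_d$-axis. By \eqref{height}, the images under $\mathcal A$ of this point and of $\Z_n$ converge jointly in law to
\[
x=(0,h_0)\qquad\text{and}\qquad\{(v_i,|v_i|^2/2+h_i)\}.
\]
Here $\{v_i\}$ is a Poisson process on $\R^{d-1}$ of intensity $1/\omega_d$, and the $h_i$ are independent copies of $\tau_\infty^{2/(d-1)}(1-\zeta)$. Realize this convergence almost surely.

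The limit is a.s.\ in general position. It contains a set $S$ as in Lemma \ref{Lshield}: take points whose projections are near the vertices of a large regular simplex centered at $0$. That lemma reduces the add-one cost to a finite configuration, at which it is locally constant. So the add-one costs converge a.s. Their second moments are bounded by Lemmas \ref{Lgraph} and \ref{Lmom}(i), and hence $a_n$ converges.

If $\tau_\infty=0$, the same limit is approached by $e(l+1)-e(l)$ whenever $l\to\infty$ with $l\le n$. Summing over $l$ shows that it equals $\lim e(n)/n$. Together with \eqref{depo} this proves the formula in (ii). The last assertion follows from (i). \qed

\head{4.4. Proof of Theorem \ref{T4}.} Theorem \ref{T3}(i) gives $\sigma^2\asymp\mathcal V$, so Proposition \ref{Pup} gives the upper bound. The lower bound is the usual lattice argument. The atoms of $(F-\E F)/\sigma$ are at least $1/\sigma$ apart, so its distribution function is constant on an open subinterval of $[-1,1]$ of length $\min\{1,1/\sigma\}$. On this interval $\Phi$ increases by at least $c\min\{1,1/\sigma\}$. \qed

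\head{4.5. Lower bounds for the variance.} We prove Proposition \ref{Plow}. Comparing local configurations in disjoint caps is a method of Reitzner \cite{Re}. The use of two combinatorial types with $d+2$ vertices is taken from \cite{RS}.

We work in the coordinates $(v,t)$. Let $v_1,\dots,v_d$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{d-1}$. For $h\ge0$ and $0<\eta<1/d$ put
\[
s_0:=(0,h),\qquad s_i:=(v_i,h+\tfrac12)\quad(1\le i\le d),\qquad \Sigma:=\{s_0,\dots,s_d\},
\]
\[
x_0:=(0,h+\eta),\qquad x_j:=(y_j,h+|y_j|^2/2),\quad y_j:=-\eta(v_1+\dots+v_j)\quad(1\le j\le d-1).
\]
Each $x_j$ lies strictly below the relative interior of $\conv\{s_1,\dots,s_d\}$. For $i\ge1$, the facet of $\conv\Sigma$ opposite $s_i$ lies in the hyperplane $t=h-\frac{d-1}2\ip{v_i}v$. Since $\ip{v_i}{v_{i'}}=-1/(d-1)$ for $i\ne i'$, the point $x_j$ is beyond the facets opposite $s_1,\dots,s_j$ and strictly beneath all others. In particular $x_0$ is interior.

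Put $f^{(j)}:=f_k(\Sigma\cup\{x_j\})$, so that $f^{(0)}=\binom{d+1}{k+1}$. For $j\ge1$, the faces are the subsets which contain neither $\{x_j,s_1,\dots,s_j\}$ nor its complement \cite[Section 6.1]{Gr}. Thus
\[
f^{(j)}=\binom{d+2}{k+1}-\binom{d+1-j}{k-j}-\binom{j+1}{k+j-d}.
\]
It follows that $f^{(1)}-f^{(0)}=\binom dk-\1(k=d-1)\ge1$. For $d\ge4$ and $k\ge1$,
\[
f^{(2)}-f^{(1)}=\binom{d-1}{k-1}-\1(k=d-2)-2\cdot\1(k=d-1)\ge1.
\]

Choose small disjoint Euclidean balls $O_i$ around the $s_i$ and $O_j'$ around the $x_j$, within which these strict relations persist. Choose $t_0$ so that $\{t\le t_0\}$ contains all the balls and Lemma \ref{Lshield} applies to all choices of points in them. Let $E_j$ be the event that the cap $\{t\le t_0\}$ contains exactly $d+2$ sample points, one in each of $O_0,\dots,O_d,O_j'$. Let $E_*$ be the event that it contains exactly $d+1$, one in each $O_i$.

Given $E_j$, the law of the sample with the point in $O_j'$ removed does not depend on $j$. For Poisson input it is the law of the sample given $E_*$. By Lemma \ref{Lshield}, restoring the point increases $f_k$ by $f^{(j)}-f^{(0)}$. Hence
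\begin{equation}\label{gap}
\E[F\mid E]-\E[F\mid E']\ge1
\end{equation}
for each of the following pairs $(E,E')$: the pair $(E_1,E_0)$; the pair $(E_2,E_1)$ if $d\ge4$ and $k\ge1$; and the pair $(E_1,E_*)$ for Poisson input. The cap has bounded $n\mu$-measure. So $E$ and $E'$ have probability at least $c$, provided that the balls involved have $n\mu$-measure at least $c$. We arrange this in two cases.

\smallskip\noindent{\em (i) Small $\tau$.} Take $h=0$ and $\eta=1/(2d)$, and use $(E_2,E_1)$ for binomial input and $(E_1,E_*)$ for Poisson input. The balls involved are centered on $\partial\mathcal E$. We have $u^{d-1}=n$, the directions are uniform, and $u^2(1-|Z_i|)\le2\tau^{2/(d-1)}$. By \eqref{height}, the balls have $n\mu$-measure at least $c$ once $\tau$ is below a constant depending only on $d$ and $n$ is large.

\smallskip\noindent{\em (ii) The case $\tau\ge\tau_0$.} Here $u^2\min\{1,\e\}\ge\tau_0^{2/(d-1)}$. Take $h=\tau_0^{2/(d-1)}/8$ and $\eta=h/d$, and use $(E_1,E_0)$. If the balls are small and $n$ is large, then $h':=u^2(1-|x|)$ lies in $[h/4,3h]$ on them. The map $\mathcal A$ has Jacobian $u^{d+1}$. By Lemma \ref{Lcap}(ii), the image of $n\mu$ has density $\asymp n\psi(h'u^{-2})h'^{-(d+1)/2}\ge c$ on the balls.

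\smallskip
In either case, rotate the construction into $\nu\ge cN$ disjoint caps. For the $a$th cap put
\[
Y_a:=\frac{\1_E}{\PP(E)}-\frac{\1_{E'}}{\PP(E')}.
\]
Given the points outside that cap, $Y_a$ has mean zero. For Poisson input this follows from independence. For binomial input it holds because $E$ and $E'$ require the same number of points in the cap. The $Y_a$ are therefore uncorrelated, and $\Var\sum_aY_a\le C\nu$. By \eqref{gap}, $\Cov(F,\sum_aY_a)\ge\nu$. The Cauchy--Schwarz inequality gives $\Var F\ge c\nu\ge cN$. Cases (i) and (ii) together prove Proposition \ref{Plow}. \qed

\begin{thebibliography}{99}\small
\bibitem{BL} I. B\'ar\'any and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. {\em Mathematika} 35 (1988), 274--291.
\bibitem{CY} P. Calka and J. E. Yukich. Convex hulls of perturbed random point sets. {\em Ann. Appl. Probab.} 31 (2021), 1598--1632. arXiv:1912.10304.
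\bibitem{Ch} S. Chatterjee. A new method of normal approximation. {\em Ann. Probab.} 36 (2008), 1584--1610.
\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. {\em Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{CS} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. {\em Discrete Comput. Geom.} 4 (1989), 387--421.
\bibitem{DGGT0} O. Devillers, M. Glisse, X. Goaoc and R. Thomasse. On the smoothed complexity of convex hulls. {\em Proc. 31st Symposium on Computational Geometry}, 2015.
\bibitem{DGGT} O. Devillers, M. Glisse, X. Goaoc and R. Thomasse. Smoothed complexity of convex hulls by witnesses and collectors. {\em J. Comput. Geom.} 7 (2016), 101--144.
\bibitem{Du} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. {\em J. Approx. Theory} 10 (1974), 227--236.
\bibitem{Gr} B. Gr\"unbaum. {\em Convex Polytopes}, 2nd ed. Springer, 2003.
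\bibitem{HLO} S. Hayakawa, T. Lyons and H. Oberhauser. Estimating the probability that a given vector is in the convex hull of a random sample. arXiv:2101.04250.
\bibitem{KMTT} Z. Kabluchko, A. Marynych, D. Temesvari and C. Th\"ale. Cones generated by random points on half-spheres and convex hulls of Poisson point processes. arXiv:1801.08008.
\bibitem{LP} R. Lachi\`eze-Rey and G. Peccati. New Berry--Esseen bounds for functionals of binomial point processes. {\em Ann. Appl. Probab.} 27 (2017), 1992--2031.
\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich. Normal approximation for stabilizing functionals. {\em Ann. Appl. Probab.} 29 (2019), 931--993.
\bibitem{PY} M. D. Penrose and J. E. Yukich. Central limit theorems for some graphs in computational geometry. {\em Ann. Appl. Probab.} 11 (2001), 1005--1041.
\bibitem{Re} M. Reitzner. Central limit theorems for random polytopes. {\em Probab. Theory Related Fields} 133 (2005), 483--507.
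\bibitem{RS} M. Reitzner and M. Sonnleitner. Central limit theorems for random boundary polytopes. arXiv:2509.20058.
\bibitem{SW} R. Schneider and W. Weil. {\em Stochastic and Integral Geometry}. Springer, 2008.
\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang. Berry--Esseen bounds for functionals of independent random variables. {\em Stochastic Process. Appl.} (2025).
\bibitem{ST} D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. {\em J. ACM} 51 (2004), 385--463.
\end{thebibliography}

\end{document}
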